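\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{The KKL inequality and Enflo type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every metric space of Enflo type $p\in(1,2]$ satisfies the Kahn--Kalai--Linial inequality, with the optimal logarithmic factor, for every exponent $1\le q<p$. We also show that the endpoint $q=p$ can fail: there are metric spaces of Enflo type $p$, with constant arbitrarily close to $1$, in which sparse derivatives give no gain over the Poincar\'e inequality. The endpoint does hold in every space with a conical bicombing, a class that contains all normed spaces.
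\end{abstract}

\section{Introduction}

Equip $Q_n=\{-1,1\}^n$ with the uniform probability measure. For $x\in Q_n$, let $x^{\oplus j}$ and $x^{\oplus F}$ be the points obtained by flipping the coordinate $j$, or all coordinates in the set $F$. Kahn, Kalai and Linial \cite{KKL} proved that every $f:Q_n\to\{-1,1\}$ has an influential variable:
\begin{equation}\label{kkl}
\max_j \P\big(f(x)\ne f(x^{\oplus j})\big)\ge c\,\Var(f)\,\frac{\log n}{n}.
\end{equation}
Talagrand \cite{Tal} found the analytic fact behind this bound. The Poincar\'e inequality for real functions improves by a logarithmic factor when all the discrete derivatives are sparse.

Both statements involve only distances between values of $f$, so they make sense for any metric space $(X,d)$. For $f:Q_n\to X$ put $d_jf(x)=d(f(x),f(x^{\oplus j}))$ and
\[
V_p(f)=\E\, d(f(x),f(x'))^p,\qquad I_p(f)=\sum_{j=1}^n\|d_jf\|_p^p,\qquad a_p(f)=\max_j\frac{\|d_jf\|_1}{\|d_jf\|_p},
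\]
where $x'$ is an independent copy of $x$ and $0/0=0$.

\begin{defn}
The space $X$ has \emph{Enflo type $p$} if there is $T<\infty$ such that
\[
\E\, d(f(x),f(-x))^p\le T^pI_p(f)
\]
for all $n$ and all $f:Q_n\to X$. It has \emph{KKL type $p$} if there is $T<\infty$ such that, for all $n$ and all nonconstant $f$,
\begin{equation}\label{kkltype}
V_p(f)\le \frac{T^p}{\log(e/a_p(f))}\,I_p(f).
\end{equation}
The best constants are denoted by $E_p(X)$ and $T_{\mathrm{KKL},p}(X)$.
\end{defn}

The triangle inequality gives $E_p(X)\le 2T_{\mathrm{KKL},p}(X)$. Ivanisvili and Stone \cite{IS} introduced KKL type for metric spaces, with $p=2$, and proved that a \emph{normed} space has it exactly when it has Rademacher type $2$. For normed spaces, Rademacher type and Enflo type are equivalent by a theorem of Ivanisvili, van Handel and Volberg \cite{IVV}. The result of \cite{IS} therefore says that KKL type $2$ and Enflo type $2$ coincide among normed spaces.

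For normed spaces of type $p<2$, the paper \cite{IS} gives \eqref{kkltype} with the power $p/2$ of the logarithm. The first power follows from a recent estimate of Areshidze \cite[Theorem 1.1]{Ar}. Earlier, Cordero-Erausquin and Eskenazis \cite{CE} had studied the related notion of Talagrand type. They established it for Banach spaces of martingale type, for Gromov hyperbolic groups, and for simply connected manifolds of pinched negative curvature.

This paper determines to what extent Enflo type implies KKL type in an arbitrary metric space. Below the exponent the implication always holds, and in a stronger form.

\begin{theorem}\label{th1}
Let $1\le q<p\le2$ and let $X$ be a metric space of Enflo type $p$. There is $C=C(p,q,E_p(X))$ such that every nonconstant $f:Q_n\to X$ satisfies
\begin{equation}\label{main}
V_q(f)\,\log\Big(e+\frac{V_q(f)^{1/q}}{\max_j\|d_jf\|_1}\Big)\le C\,I_q(f).
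\end{equation}
In particular, $X$ has KKL type $q$, and
\begin{equation}\label{maxinf}
\max_j\|d_jf\|_q^q\ge c\,V_q(f)\,\frac{\log n}{n},\qquad c=c(p,q,E_p(X))>0.
\end{equation}
\end{theorem}

Thus the suprema of the Enflo and KKL exponents in $[1,2]$ agree in every metric space. We can also describe all the targets for which the original theorem \eqref{kkl} holds.

\begin{corollary}
A metric space $X$ satisfies \eqref{maxinf} with $q=1$, for some $c>0$ and all $n$ and $f$, if and only if the Hamming cubes do not embed in $X$ with uniformly bounded distortion.
\end{corollary}

Indeed, an embedding of $Q_n$ with distortion $D$ forces $c\log n\le 2D$. Conversely, if the distortions are unbounded, then $X$ has Enflo type $p$ for some $p>1$ by \cite{BMW} and \cite[Corollary 2.8]{AI}, and Theorem~\ref{th1} applies.

One would like to take $q=p$ in the statement about KKL type, as one can for normed spaces. Our second theorem shows that this is impossible, even if the logarithm is replaced by an arbitrarily slowly growing function.

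\begin{theorem}\label{th2}
For every $p\in(1,2]$ and $\delta>0$ there are a metric space $X$ with $E_p(X)\le1+\delta$ and functions $f_m:Q_{n_m}\to X$ such that
\[
a_p(f_m)\to0\qquad\text{and}\qquad V_p(f_m)\ge\tfrac13 I_p(f_m)>0 .
\]
In particular, $X$ does not have KKL type $p$.
\end{theorem}

What rescues the endpoint in a normed space is the convexity of the distance. A \emph{conical bicombing} on $X$ (see \cite{DL}) is a map $\sigma:X\times X\times[0,1]\to X$ with $\sigma(u,u,t)=u$ and
\begin{equation}\label{conical}
d\big(\sigma(u,v,t),\sigma(u',v',t)\big)\le(1-t)\,d(u,u')+t\,d(v,v').
\end{equation}
Convex subsets of normed spaces, CAT(0) spaces, Busemann spaces and injective metric spaces all have one.

\begin{theorem}\label{th3}
If $X$ has a conical bicombing and $1<p\le2$, then
\[
E_p(X)/2\le T_{\mathrm{KKL},p}(X)\le20\,E_p(X).
\]
\end{theorem}

Together with \cite{IVV}, this contains the main theorem of \cite{IS}, up to the value of the absolute constant.

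Section~\ref{s2} collects some facts about real functions. Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~\ref{s3}, \ref{s4} and \ref{s5}. Section~\ref{s6} discusses sharpness and the remaining questions.

\section{Background}\label{s2}

We call $(x,y)$ a \emph{$\theta$-pair} if $x$ is uniform on $Q_n$ and $y$ is obtained from $x$ by resampling each coordinate independently with probability $\theta$. The operator $N_\theta u(x)=\E[u(y)\mid x]$ multiplies the Walsh functions of degree $k$ by $(1-\theta)^k$. Hypercontractivity (see \cite{OD}) gives, for $p>1$,
\begin{equation}\label{hyp}
\|N_\theta u\|_p\le\|u\|_{1+(p-1)(1-\theta)^2},\qquad \langle u,N_\theta u\rangle\le\|u\|_{2-\theta}^2 .
\end{equation}
For real $g$ let $\partial_jg(x)=x_j(g(x)-g(x^{\oplus j}))/2$. The Walsh expansion shows that
\begin{equation}\label{var}
\Var(g)=\sum_j\int_0^1\langle\partial_jg,N_\theta\partial_jg\rangle\,d\theta .
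\end{equation}

We also need the reverse hypercontractivity theorem of Mossel, Oleszkiewicz and Sen \cite{MOS}, with exponents $0$ and $1/2$. On any finite product probability space, let $N$ resample each coordinate with probability $1/2$. Then every nonempty set $\mathcal A$ satisfies
\begin{equation}\label{rev}
\E\log N\mathbf 1_{\mathcal A}\ge2\log\P(\mathcal A).
\end{equation}

A random set has \emph{density} $\theta$ if it contains each index independently with probability $\theta$. For $J\subset\{1,\dots,n\}$, a \emph{$J$-fiber} is a subcube obtained by fixing the coordinates outside $J$.

\begin{lem}\label{sparse}
Let $1\le q<2$, $c_q=1-q/2$ and $\Lambda\ge1$. If $0\le u\le1$ and $\E u\le e^{1-\Lambda}$, then
\[
\langle u,N_\theta u\rangle\le2e^{-c_q\theta\Lambda}\,\E u^q\qquad\text{for all }\theta\in[0,1].
\]
\end{lem}

\begin{proof}
The left side is nonincreasing in $\theta$. Put $\theta'=(2-q)\theta\le\theta$, so that $2-\theta'\ge q$. By \eqref{hyp},
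\[
\langle u,N_{\theta'}u\rangle\le(\E u^q)^{2/(2-\theta')}\le(\E u)^{\theta'/2}\,\E u^q\le \sqrt e\,e^{-c_q\theta\Lambda}\,\E u^q.\qedhere
\]
\end{proof}

\begin{lem}\label{scalar}
Let $1\le q<2$ and $\Lambda\ge1$. Suppose that $g:Q_n\to\mathbb R$ has median $m$, that $I_q(g)\le\Lambda$, and that $\max_j\|d_jg\|_1\le e^{1-\Lambda}$. Then $\|g-m\|_q\le C_q$. For $\Lambda=1$ the last hypothesis is automatic.
\end{lem}

\begin{proof}
We use the standard truncation argument. Passing to $(g-m)_\pm$, assume that $g\ge0$ and $\P(g>0)\le1/2$. For $s=1,2,4,\dots$ let $g_s=\min\{(g/s-1)_+,1\}$. Then $|\partial_jg_s|\le\min\{1,d_jg\}$, so \eqref{var} and Lemma~\ref{sparse} give
\[
\P(g\ge2s)\le2\Var(g_s)\le\frac4{c_q\Lambda}\sum_j\E|\partial_jg_s|^q .
\]
Since $\sum_ss|\partial_jg_s|\le d_jg$, we obtain $\sum_ss^q\,\P(g\ge2s)\le4/c_q$. This bounds $\E g^q$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{s3}

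The proof in \cite{IS} applies the heat semigroup to $f$, which is not possible here. Instead we show that most of the range of $f$ is covered by few small balls. We then replace $f(x)$ by a probability distribution on their centers, which puts us in a position to use hypercontractivity.

Write $T=E_p(X)$. In this section $C$ and $c$ denote positive constants that depend only on $p,q,T$. We use Enflo type only through the following property:
\begin{equation}\label{star}
\text{if all edges of $\phi:Q_k\to X$ have length at most $r$, then }\min_\omega d(\phi(\omega),\phi(-\omega))\le Tk^{1/p}r.
\end{equation}
Fix an integer $k\ge2$ with $160\,Tk^{1/p-1/q}\le1/4$.

\begin{lem}\label{cover}
Let $l\ge1$ be an integer, $R=k^l$, $0<\beta<1$ and $\lambda>0$. Suppose that $f:Q_n\to X$ satisfies $\P(d(f(x),f(y))>\lambda)\le\beta$ for a $\frac2{R+1}$-pair $(x,y)$. Then there is a nonempty set $Z\subset X$ with $\log|Z|\le8^{kl}R/\beta$ and
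\[
\P\big(d(f(x),Z)>4(2Tk^{1/p})^l\lambda\big)\le5\beta .
\]
\end{lem}

\begin{proof}
Call $A\subset Q_n$ \emph{$(J,r,H)$-small} if its intersection with each $J$-fiber splits into at most $e^H$ pieces whose images under $f$ have diameter at most $r$. Subsets of such a set are again $(J,r,H)$-small. Put $H_0=R/\beta$.

\emph{Step 1.} We find a partition of the coordinates into blocks $J_1,\dots,J_R$, possibly empty, and a set $A$ of measure at least $1-4\beta$ that is $(J_i,4\lambda,H_0)$-small for every $i$.

Let $\pi=1/(R+1)$ and let $J$ have density $1/R$. Form $F'\subset J$ by keeping each element of $J$ with probability $1-\pi$. Then $F'$ has density $\pi$. Form $F$ from $F'$ by replacing the indicator of each index, with probability $1/2$, by a fresh Bernoulli variable of mean $\pi$. Then $F$ also has density $\pi$. Given $J$, its indicators are independent, and each $j\in J$ lies in $F$ with probability exactly $1/2$. Hence the conditional law $\nu_{J,x}$ of $x^{\oplus F}$ depends only on $J$ and on the $J$-fiber of $x$.

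Let $B_x=\{y:d(f(x),f(y))\le\lambda\}$ and $A_J=\{x:\nu_{J,x}(B_x)\ge e^{-H_0}\}$. Inside one fiber, take a maximal set of points of $A_J$ whose images are more than $2\lambda$ apart. The corresponding sets $B_x$ are disjoint, so there are at most $e^{H_0}$ such points. Thus $A_J$ is $(J,4\lambda,H_0)$-small.

Call $x$ \emph{good} if $\P_F(x^{\oplus F}\in B_x)\ge1/2$. By hypothesis, the good points have measure at least $1-2\beta$. For good $x$, Jensen's inequality and \eqref{rev}, applied to the passage from $F'$ to $F$, give
\[
\E_J\log\nu_{J,x}(B_x)\ge-2\log2 .
\]
Therefore $\P_J(x\notin A_J)\le2/H_0$. Now assign the coordinates independently and uniformly to $R$ blocks. Each block has density $1/R$, so $A=\bigcap_iA_{J_i}$ has expected measure at least $1-2\beta-2R/H_0=1-4\beta$. Fix a partition for which its measure is at least this large.

\emph{Step 2.} Let $H\ge H_0$, and suppose that $A$ is $(J_i,r,H)$-small for $k$ disjoint sets $J_1,\dots,J_k$ with union $J$. We claim that after deleting measure at most $\beta/R$, the set $A$ becomes $(J,2Tk^{1/p}r,8^kH)$-small.

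Fix a $J$-fiber $\Phi$ with its uniform probability measure. Label each point of $A\cap\Phi$ by the $k$ indices of the pieces containing it. There are at most $e^{kH}$ labels. So any $B\subset A\cap\Phi$ of measure at least $\beta/R\ge e^{-H}$ has a subset $B'$ of measure at least $\sigma=e^{-(k+1)H}$ on which the label is constant.

Take independent points $y_1,y_{-1}$ of $\Phi$. For $\omega\in Q_k$, let $y^\omega\in\Phi$ agree with $y_{\omega_i}$ on $J_i$ for each $i$. By $k$ applications of the Cauchy--Schwarz inequality (the box inequality, as in \cite{Go}), all $2^k$ points $y^\omega$ lie in $B'$ with probability at least $\sigma^{2^k}$. On this event $\omega\mapsto f(y^\omega)$ has edges of length at most $r$, so by \eqref{star} one of its diagonals has length at most $Tk^{1/p}r$.

For each fixed $\omega$, the points $y^\omega$ and $y^{-\omega}$ are independent and uniform on $\Phi$. It follows that some subset of $B$ of measure at least $2^{-k}\sigma^{2^k}$ is mapped into a ball of radius $Tk^{1/p}r$. Starting from $A\cap\Phi$, remove such subsets one at a time until less than $\beta/R$ is left. This produces at most $\exp(k+2^k(k+1)H)\le\exp(8^kH)$ pieces, which proves the claim.

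\emph{Step 3.} Merge the $R$ blocks of Step 1, $k$ at a time, in $l$ rounds. There are at most $R$ merges, so at most $\beta$ of the measure is deleted. What remains of $A$ splits into at most $\exp(8^{kl}H_0)$ pieces, with images of diameter at most $4(2Tk^{1/p})^l\lambda$. Let $Z$ contain one point of each image. (If nothing remains, take any one point of $X$.)
\end{proof}

The next lemma says that $X$ has Enflo type $q$. This is due to Areshidze and Ivanisvili \cite[Theorems 2.2 and 2.3]{AI}. We include a proof because it follows quickly from Lemma~\ref{cover}.

\begin{lem}\label{enfloq}
There is $\Gamma=\Gamma(p,q,T)$ such that $\E\, d(f(x),f(y))^q\le\Gamma^q\theta I_q(f)$ for every $f$ and every $\theta$-pair $(x,y)$.
\end{lem}

\begin{proof}
Let $\Gamma_n<\infty$ be the best constant in $V_q(f)\le\Gamma_n^qI_q(f)$ on cubes of dimension at most $n$. Applying this on the fibers of the resampled set proves the lemma with $\Gamma_n$ in place of $\Gamma$. It remains to bound $\Gamma_n$.

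Rescale the metric so that $I_q(f)=1$. By Markov's inequality, Lemma~\ref{cover} applies with $l=1$, $\beta=1/10$ and $\lambda=\Gamma_n(20/k)^{1/q}$. By the choice of $k$, there is $z\in X$ such that $g=d(f(\cdot),z)$ satisfies $\P(g\le\Gamma_n/4)\ge c$. Since $d_jg\le d_jf$, Lemma~\ref{scalar} with $\Lambda=1$ gives $\|g\|_q\le\Gamma_n/4+C$. Hence $V_q(f)^{1/q}\le\Gamma_n/2+2C$, and so $\Gamma_n\le4C$.
\end{proof}

From now on write $\bar d=\min\{d,1\}$, which is again a metric.

\begin{lem}\label{quant}
For every $f:Q_n\to X$ and $H\ge1$ there is $Z\subset X$ with $\log|Z|\le H$ and
\[
\E\,\bar d(f(x),Z)\le CH^{-c}\,(1+I_q(f)).
\]
\end{lem}

\begin{proof}
Assume that $f$ is nonconstant. By Lemma~\ref{enfloq}, we may apply Lemma~\ref{cover} with $\beta=2^{-l}$ and $\lambda=\Gamma(2I_q(f)/(R\beta))^{1/q}$. Since $2Tk^{1/p}\le k^{1/q}/4$, we get
\[
\log|Z|\le(2k8^k)^l,\qquad \E\,\bar d(f(x),Z)\le2^{-l}\big(5+8\Gamma I_q(f)^{1/q}\big).
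\]
Take the largest $l\ge1$ with $(2k8^k)^l\le H$. If there is none, the assertion is trivial because $\bar d\le1$.
\end{proof}

\begin{prop}\label{norm}
There are $\eta\in(0,1]$ and $C_0$, depending only on $p,q,T$, with the following property. If $\Lambda\ge1$, $I_q(f)\le\eta\Lambda$ and $\max_j\|d_jf\|_1\le e^{1-\Lambda}$, then $V_q(f)^{1/q}\le C_0$.
\end{prop}

\begin{proof}
Let $\rho(\theta)=\E\,\bar d(f(x),f(y))$ for a $\theta$-pair $(x,y)$, and let $\bar d_j=\min\{d_jf,1\}$. We first show that
\begin{equation}\label{incr}
\rho(\theta)-\rho(\theta/2)\le C(1+u)e^{-cu},\qquad u=\theta\Lambda .
\end{equation}

Let $J$ have density $\theta$ and let $\Phi$ be a uniformly random $J$-fiber. Then $\E I_q(f|_\Phi)=\theta I_q(f)\le u$. Moreover, an $s$-pair inside $\Phi$ is, unconditionally, an $s\theta$-pair in $Q_n$. Fix $H\ge1$, and for each $\Phi$ take the set $Z$ given by Lemma~\ref{quant} for $f|_\Phi$. For $x,y\in\Phi$ define
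\[
\pi_x(z)=\frac{e^{-H^2\bar d(f(x),z)}}{\sum_{z'\in Z}e^{-H^2\bar d(f(x),z')}},\qquad G(x,y)=\sum_{z\in Z}\pi_x(z)\,\bar d(z,f(y)).
\]
The entropy of $\pi_x$ is at most $\log|Z|\le H$. Consequently
\begin{equation}\label{approx}
|G(x,y)-\bar d(f(x),f(y))|\le\sum_z\pi_x(z)\,\bar d(f(x),z)\le\bar d(f(x),Z)+\frac1H .
\end{equation}
Differentiating along the segment between the two vectors of exponents shows that $\sum_z|\pi_x(z)-\pi_{x^{\oplus j}}(z)|\le2H^2\bar d_j(x)$ for $j\in J$. Therefore the mixed difference
\[
\Delta_jG=G(x,y^{\oplus j})+G(x^{\oplus j},y)-G(x,y)-G(x^{\oplus j},y^{\oplus j})
\]
satisfies $|\Delta_jG|\le2H^2\bar d_j(x)\bar d_j(y)$.

For an $s$-pair $(x,y)$ in $\Phi$ we have
\[
\frac{d}{ds}\,\E\, G(x,y)=\frac14\sum_{j\in J}\E\big[\Delta_jG\mid j\text{ is not resampled}\big].
\]
The function $\bar d_j$ does not depend on the $j$th coordinate. So after averaging over $J$ and $\Phi$, Lemma~\ref{sparse} bounds this derivative, for $s\in[1/2,1]$, by
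\[
\frac{H^2\theta}2\sum_j\langle\bar d_j,N_{s\theta}\bar d_j\rangle\le H^2u\,e^{-c_qu/2}.
\]
Integrate over $s\in[1/2,1]$ and use \eqref{approx} at both ends. This gives
\[
\rho(\theta)-\rho(\theta/2)\le C(1+u)H^{-c}+H^2u\,e^{-c_qu/2},
\]
and the choice $H=e^{c_qu/8}$ proves \eqref{incr}.

Choose $u_0=u_0(p,q,T)$ so large that the right sides of \eqref{incr}, taken over all $\theta\in\{1,\frac12,\frac14,\dots\}$ with $\theta\Lambda\ge u_0$, sum to at most $1/8$. For the largest remaining dyadic value $\theta_0$, Lemma~\ref{enfloq} gives $\rho(\theta_0)\le\Gamma(\eta u_0)^{1/q}$. This is at most $1/8$ if $\eta$ is small. Hence $\rho(1)\le1/4$.

It follows that for some $z\in X$ the function $g=d(f(\cdot),z)$ has a median at most $1$. By Lemma~\ref{scalar}, $V_q(f)^{1/q}\le2\|g\|_q\le2(1+C_q)$.
\end{proof}

We now prove \eqref{main}. Rescale the metric so that $V_q(f)^{1/q}=2C_0$, and let $\alpha=\max_j\|d_jf\|_1$. If $\alpha\le1$, Proposition~\ref{norm} with $\Lambda=\log(e/\alpha)$ forces $I_q(f)>\eta\log(e/\alpha)$. If $\alpha>1$, then $I_q(f)\ge1$ and the logarithm in \eqref{main} is bounded. In both cases \eqref{main} follows.

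To deduce KKL type $q$, put $w=I_q(f)/V_q(f)$ and note that $\alpha\le a_q(f)I_q(f)^{1/q}$. By \eqref{main}, $Cw\ge1$ and
\[
\log(1/a_q(f))\le Cw+\tfrac1q\log w\le(C+1)w .
\]
Thus $\log(e/a_q(f))\le(2C+1)w$, which is \eqref{kkltype}.

Finally, put $b=\max_j\|d_jf\|_q^q/V_q(f)$. Then \eqref{main} gives $Cnb\ge\log(e+b^{-1/q})$. Considering the cases $b\le n^{-1/2}$ and $b>n^{-1/2}$ separately yields \eqref{maxinf}. \hfill$\square$

\section{Proof of Theorem~\ref{th2}}\label{s4}

We reweight the Hamming metric by a Riesz product. Short distances see all its factors, while long distances see only the slowly varying ones. This is in the spirit of the deformations of a metric by a doubling measure considered by David and Semmes \cite{DS}. The main task is to show that no cube can profit from the light edges.

Fix $\gamma\in(0,1/20]$ and $m\ge1$. For a large integer $L$ put
\[
L_k=L^{20^{k-1}}\quad(1\le k\le m),\qquad n=L_m^3,\qquad B=2^m .
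\]
We call the indices $k$ \emph{levels}. The notation $o(\cdot)$ refers to $L\to\infty$ with $p,\gamma,m$ fixed, and is uniform in everything else. Note that $\log n=O(\log L)$.

Let $h$ be the Hamming distance on $Q_n$. For vectors $b_1,\dots,b_n\in Q_n$, to be chosen below, define
\[
w_{jk}(x)=1+\gamma\cos\frac{\langle b_j,x\rangle}{L_k},\qquad W_j(x,r)=\prod_{k:\,L_k\ge r}w_{jk}(x),\qquad K(x,y)=\sum_{j:\,x_j\ne y_j}W_j\big(x,h(x,y)\big).
\]
Any product of the $w_{jk}$ over a set of levels lies in $[1/B,B]$. Also,
\begin{equation}\label{lip}
|\log w_{jk}|\le2\gamma,\qquad|\log w_{jk}(x)-\log w_{jk}(x')|\le4\gamma\, h(x,x')/L_k .
\end{equation}
It follows that
\begin{equation}\label{comp}
\Big|\log\frac{W_j(x,r)}{W_j(x',r')}\Big|\le5\gamma\qquad\text{if } r/L\le r'\le Lr\text{ and }h(x,x')\le Lr .
\end{equation}
Indeed, the levels with $L_k<r/L$ occur in neither product. Those with $L_k\ge L^2r$ occur in both, and contribute at most $8\gamma/L$ in total. At most one level lies in between.

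\begin{lem}\label{metric}
For large $L$ there is a metric $d$ on $Q_n$ with $e^{-6\gamma}K\le d^p\le K$.
\end{lem}

\begin{proof}
Let $d(x,y)$ be the infimum of $\sum_iK_i^{1/p}$ over all chains $x=z_0,\dots,z_l=y$, where $K_i=\min\{K(z_{i-1},z_i),K(z_i,z_{i-1})\}$. Only the lower bound needs proof.

Put $r=h(x,y)$ and $h_i=h(z_{i-1},z_i)$, and consider a chain with $\sum K_i^{1/p}\le K(x,y)^{1/p}$. Then $\sum h_i^{1/p}\le(B^2r)^{1/p}$, so $\sum h_i\le B^2r\le Lr$. Since $p>1$, the steps with $h_i<r/L$ flip at most $(r/L)^{1-1/p}(B^2r)^{1/p}=o(r)$ coordinates in total. Every other coordinate in which $x$ and $y$ differ is flipped by a step to which \eqref{comp} applies. Hence
\[
\Big(\sum_i K_i^{1/p}\Big)^p\ge\sum_i K_i\ge e^{-5\gamma}\big(K(x,y)-o(r)\big)\ge e^{-6\gamma}K(x,y).\qedhere
\]
\end{proof}

A \emph{frequency} is a number $\lambda=\sum_k\kappa_k/L_k$ with $\kappa\in\{-1,0,1\}^m\setminus\{0\}$. If $k$ is the first level with $\kappa_k\neq0$, then $1/(2L_k)\le|\lambda|\le2/L_k$. Put $s=\lceil\log^4n\rceil$. Given $v_1,\dots,v_s\in\{-2,0,2\}^n$, we say that a coordinate is \emph{private} to $v_\alpha$ if it lies in the support of $v_\alpha$ and of no other $v_\beta$.

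\begin{lem}\label{random}
For large $L$ the vectors $b_j$ can be chosen so that the following holds. Let $\lambda$ be a frequency, and suppose that each of $v_1,\dots,v_s$ has at least $\lambda^{-2}\log n$ private coordinates. Then the inequality
\begin{equation}\label{equi}
\Big|\frac1s\sum_{\alpha=1}^se^{\ii\lambda\langle b_j,v_\alpha\rangle}\Big|\le\frac1{\log n}
\end{equation}
fails for at most $\sum_\alpha|\mathrm{supp}\,v_\alpha|$ indices $j$.
\end{lem}

\begin{proof}
Choose the $b_j$ independently and uniformly. Condition on the entries of $b_j$ at the coordinates that are not private. The $s$ terms in \eqref{equi} are then independent, with means of modulus at most $(\cos2\lambda)^{\lambda^{-2}\log n}\le n^{-2}$. By Hoeffding's inequality, \eqref{equi} fails with probability at most $4\exp(-s/(32\log^2n))\le n^{-10}$.

There are at most $(2sn)^r$ tuples whose supports have total size $r$. For each of them, the probability of $r$ or more failures is at most $n^{-9r}$. Since $3^m\sum_{r\ge1}(2sn^{-8})^r<1$, a suitable choice exists.
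\end{proof}

Fix such vectors $b_j$.

\begin{prop}\label{enfloK}
For large $L$, every $N$ and every $\phi:Q_N\to Q_n$,
\[
\E K(\phi(\e),\phi(-\e))\le e^{12\gamma}\,\mathcal E,\qquad\text{where}\quad\mathcal E=\sum_{i=1}^N\E K(\phi(\e),\phi(\e^{\oplus i})).
\]
\end{prop}

\begin{proof}
Let $\chi_{ij}(\e)$ be the indicator of $\phi_j(\e)\ne\phi_j(\e^{\oplus i})$. Put
\[
I_{ij}=\E\chi_{ij},\qquad h_i=\sum_j\chi_{ij},\qquad \ell_i=\E h_i,\qquad S=\sum_{i,j}I_{ij}.
\]
We may assume that $S>0$. Note that $S\le B\mathcal E$. If $F$ has density $t$ and is independent of $\e$, then flipping its elements one at a time gives
\begin{equation}\label{noise}
\P\big(\phi_j(\e)\ne\phi_j(\e^{\oplus F})\big)\le t\sum_iI_{ij}.
\end{equation}

\emph{Step 1: the pairs that matter.} As in Friedgut's junta theorem \cite{Fr}, small influences can be discarded. Fix $\eta\in(0,1)$ so small that $\zeta=2/\log(1/\eta)$ satisfies $B^2\zeta\le\gamma/4$, and let
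\[
U=\Big\{(i,j):\ I_{ij}\ge\eta,\ \ \sum_{i'}I_{i'j}\le1/\eta\Big\}.
\]
Then $|U|\le S/\eta$. Each $j$ occurs in at most $\eta^{-2}$ pairs of $U$, and each $i$ in at most $\ell_i/\eta$. We claim that
\begin{equation}\label{junta}
\P\big(\phi_j(\e)\ne\phi_j(-\e)\big)\le\sum_{i:\,(i,j)\in U}I_{ij}+\zeta\sum_iI_{ij}.
\end{equation}
If $\sum_iI_{ij}>1/\eta$, this holds because $\zeta\ge\eta$. Otherwise, note that the left side is the squared $L^2$ norm of the odd part of $\phi_j$. By \eqref{var} and \eqref{hyp}, it is at most
\[
\Var(\phi_j)\le\sum_iI_{ij}\int_0^1I_{ij}^{\theta/2}\,d\theta .
\]
Each integral is at most $1$, and at most $\zeta$ when $I_{ij}<\eta$. This proves \eqref{junta}.

\emph{Step 2: low and high levels.} By \eqref{noise} with $t=1/2$, there is $z\in Q_n$ with $\E h(\phi(\e),z)\le S$. Call a level \emph{low} if $L_k\le S^{1/10}$ and \emph{high} if $L_k\ge L^2S$. No level is both, and at most one is neither. Put
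\[
\omega_j=\prod_{k\text{ high}}w_{jk}(z),\qquad Y_j(x,r)=\prod_{k\text{ low},\ L_k\ge r}w_{jk}(x).
\]
By \eqref{lip},
\begin{equation}\label{freeze}
\Big|\log\frac{W_j(x,r)}{\omega_jY_j(x,r)}\Big|\le3\gamma\qquad\text{if }h(x,z)\le LS\text{ and }r\le LS .
\end{equation}

\emph{Step 3: diagonals.} Let $r=h(\phi(\e),\phi(-\e))$, so that $\E r\le S$. Outside an event of probability at most $2/L$, the bound \eqref{freeze} applies to $x=\phi(\e)$ and this $r$.

We have $Y_j(\cdot,r)=1$ unless low levels exist and $r\le S^{1/10}$. In that case $S\ge L^{10}$, and $K(\phi(\e),\phi(-\e))\le BS^{1/10}=o(S)$. For the at most $S/\eta$ indices $j$ that occur in $U$, we use \eqref{freeze}, and the exceptional event costs at most $2BS/(\eta L)=o(S)$. For all other $j$ we use $W_j\le B$. Then \eqref{junta} gives
\begin{equation}\label{diag}
\E K(\phi(\e),\phi(-\e))\le e^{3\gamma}\sum_{(i,j)\in U}\omega_jI_{ij}+2B\zeta S+o(S).
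\end{equation}

\emph{Step 4: edges.} We have $\mathcal E\ge\sum_U\E[\chi_{ij}W_j(\phi,h_i)]$. The event that $h_i>L\ell_i$ or $h(\phi,z)>LS$ has probability at most $2/L$. Also,
\[
\sum_{i,j}\E\big[\chi_{ij}\mathbf 1_{\{h_i<\ell_i/L\}}\big]\le S/L .
\]
Outside these events, \eqref{comp} and \eqref{freeze} give $W_j(\phi,h_i)\ge e^{-8\gamma}\omega_jY_j(\phi,\ell_i)$. Therefore
\begin{equation}\label{edges}
\mathcal E\ge e^{-8\gamma}\sum_{(i,j)\in U}\omega_j\,\E[\chi_{ij}Y_j(\phi,\ell_i)]-o(S).
\end{equation}
In the last step we prove that
\begin{equation}\label{claim}
\sum_{(i,j)\in U}\big|\E[\chi_{ij}(Y_j(\phi,\ell_i)-1)]\big|=o(S).
\end{equation}
Combining \eqref{diag}, \eqref{edges} and \eqref{claim} with $S\le B\mathcal E$ then gives
\[
\E K(\phi(\e),\phi(-\e))\le\big(e^{11\gamma}+\gamma/2+o(1)\big)\mathcal E\le e^{12\gamma}\mathcal E .
\]

\emph{Step 5: proof of \eqref{claim}.} We may assume that low levels exist. Then $S\ge L^{10}$, so $s$ and $\log n$ are $S^{o(1)}$. Only the pairs in $U'=\{(i,j)\in U:\ell_i\le S^{0.1}\}$ contribute.

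The function $Y_j(x,\ell_i)-1$ is a combination, with coefficients of modulus at most $1$, of the functions $e^{\ii\lambda\langle b_j,x\rangle}$, where $\lambda$ runs over at most $3^m$ frequencies with $|\lambda|\ge S^{-0.1}/2$. Fix such a $\lambda$. It suffices to show that
\[
\Sigma=\sum_{(i,j)\in U'}\big|\E[\chi_{ij}e^{\ii\lambda\langle b_j,\phi\rangle}]\big|=o(S).
\]

Let $F_1,\dots,F_s$ be independent subsets of $\{1,\dots,N\}$ of density $t=S^{-1/2}$. Put $\e^\alpha=\e^{\oplus F_\alpha}$ and $v_\alpha=\phi(\e^\alpha)-\phi(\e)$. Each $\e^\alpha$ is uniform. By \eqref{noise}, $\P(\chi_{ij}(\e^\alpha)\ne\chi_{ij}(\e))\le2t/\eta$ for $(i,j)\in U$. Averaging over $\alpha$, we obtain
\begin{equation}\label{avg}
\Sigma\le\E\sum_{(i,j)\in U'}\chi_{ij}(\e)\Big|\frac1s\sum_\alpha e^{\ii\lambda\langle b_j,v_\alpha\rangle}\Big|+\frac{2t|U|}\eta .
\end{equation}
Let $M(\e)=\sum_{U'}\chi_{ij}(\e)$. The event $M\le S^{0.9}$ contributes at most $S^{0.9}$ to \eqref{avg}. We show that on its complement, except with probability $o(1)$, every $v_\alpha$ has many private coordinates.

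Given $\e$, the count $M_\alpha=\sum_{U'}\chi_{ij}(\e)\mathbf 1_{\{i\in F_\alpha\}}$ has mean $tM$. Its variance is at most $t(S^{0.1}/\eta)|U|\le S^{0.6}/\eta^2$. By Chebyshev's inequality,
\[
\P\big(M>S^{0.9},\ M_\alpha<S^{0.4}/2\big)\le4S^{-0.2}/\eta^2 .
\]
Say that $(i,j)\in U'$ is \emph{spoiled} for $\alpha$ if $i\in F_\alpha$ and one of the following holds:
\[
\phi_j(\e^\alpha)\ne\phi_j(\e^{\oplus i}),\qquad\text{or}\qquad \phi_j(\e^\beta)\ne\phi_j(\e)\ \text{ for some }\beta\ne\alpha .
\]
Conditioning on $i\in F_\alpha$ and using \eqref{noise}, we see that this has probability at most $t\cdot st/\eta$. So the expected number of spoiled pairs is at most $s/\eta^2$, and there are fewer than $S^{0.4}/4$ of them except with probability $4sS^{-0.4}/\eta^2$.

If $(i,j)$ is counted by $M_\alpha$ and is not spoiled, then $j$ is private to $v_\alpha$. Take a union bound over $\alpha$. Except with probability $o(1)$, either $M\le S^{0.9}$, or every $v_\alpha$ has at least
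\[
\eta^2S^{0.4}/4\ge4S^{0.2}\log n\ge\lambda^{-2}\log n
\]
private coordinates. In the second case Lemma~\ref{random} applies. By \eqref{noise}, $\E\sum_\alpha|\mathrm{supp}\,v_\alpha|\le stS$. Hence \eqref{avg} gives
\[
\Sigma\le S^{0.9}+o(|U|)+\frac{|U|}{\log n}+\frac{stS}{\eta^{2}}+\frac{2t|U|}\eta=o(S).\qedhere
\]
\end{proof}

Let $X_m=(Q_n,d)$. By Lemma~\ref{metric} and Proposition~\ref{enfloK}, $E_p(X_m)^p\le e^{18\gamma}$. Let $f_m:Q_n\to X_m$ be the identity map. Then
\[
e^{-6\gamma}W_j(x,1)\le(d_jf_m(x))^p\le W_j(x,1).
\]

For a fixed nonzero $\kappa\in\mathbb Z^m$, the number $\lambda=\sum\kappa_k/L_k$ satisfies $1/(2L_m)\le|\lambda|=o(1)$ for large $L$. Therefore $\E e^{\ii\lambda\langle b_j,x\rangle}=\cos^n\lambda\to0$. By Weyl's criterion, the $m$ angles $\langle b_j,x\rangle/L_k$, whose joint law does not depend on $j$, become independent and uniform modulo $2\pi$. Thus
\[
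\E W_j(x,1)\to1,\qquad\E W_j(x,1)^{1/p}\to\mu^m,\qquad\text{where }\ \mu=\frac1{2\pi}\int_0^{2\pi}(1+\gamma\cos\vartheta)^{1/p}\,d\vartheta<1 .
\]
So $I_p(f_m)\le(1+o(1))n$, and $a_p(f_m)\le2\mu^m$ for large $L$. On the other hand, $K(x,y)=h(x,y)$ whenever $h(x,y)>L_m$. Hence, for large $L$,
\[
V_p(f_m)\ge e^{-6\gamma}(n/2-L_m)\ge I_p(f_m)/3 .
\]

For each $m$ fix such an $L$ and a base point of $X_m$. Let $X$ consist of the sequences $(x_m)\in\prod X_m$ that agree with the base points for all but finitely many $m$, with the $\ell_p$-sum metric. Each $X_m$ embeds isometrically in $X$. Summing Enflo's inequality over $m$ gives $E_p(X)^p\le e^{18\gamma}$. Taking $\gamma$ small completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{th3}}\label{s5}

Only the upper bound needs proof. We iterate a nonlinear noise operator. Averaging operators of this kind are familiar from the theory of barycentric spaces; see \cite{MN}.

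Write $T=E_p(X)$. In a $\theta$-pair the flipped set has density $\theta/2$. Applying Enflo's inequality on its fibers gives
\begin{equation}\label{pair}
\E\, d(f(x),f(y))^p\le T^p\theta I_p(f).
\end{equation}
Define $A_if(x)=\sigma(f(x),f(x^{\oplus i}),\theta/2)$ and $\mathcal N_\theta=A_1\cdots A_n$. By \eqref{conical}, we have $d(\mathcal N_\theta f,\mathcal N_\theta g)\le N_\theta\, d(f,g)$ pointwise. The operator $\mathcal N_\theta$ commutes with flips of coordinates and fixes constant functions. Taking $g$ to be a flip of $f$, and then the constant $f(x)$, we get
\begin{equation}\label{nl}
d_j(\mathcal N_\theta f)\le N_\theta\, d_jf,\qquad d(\mathcal N_\theta f(x),f(x))\le\E[d(f(y),f(x))\mid x].
\end{equation}

Let $\Lambda=\log(e/a_p(f))$. By \eqref{hyp} and H\"older's inequality,
\[
\|N_\theta d_jf\|_p\le a_p(f)^{\theta/2}\|d_jf\|_p\le2e^{-\theta\Lambda/2}\|d_jf\|_p .
\]
Let $l\ge0$ be the least integer with $2^l\ge\Lambda$, and let $\theta_k=2^k/\Lambda$. Set $f_0=f$ and $f_{k+1}=\mathcal N_{\theta_k}f_k$ for $k<l$. The operators $N_\theta$ are commuting positive contractions. So \eqref{nl} gives $\|d_jf_k\|_p\le\|N_{\theta_{k-1}}d_jf\|_p$ for $k\ge1$, and hence
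\[
I_p(f_k)^{1/p}\le2e^{-2^{k-2}}I_p(f)^{1/p}\qquad(0\le k\le l).
\]
By \eqref{pair} and \eqref{nl}, $\|d(f_k,f_{k+1})\|_p^p\le T^p\theta_kI_p(f_k)$ for $k<l$. Since $\theta_l\ge1$, we also have $V_p(f_l)\le T^p\theta_lI_p(f_l)$. The triangle inequality now gives
\[
V_p(f)^{1/p}\le2T\sum_{k=0}^l\big(\theta_kI_p(f_k)\big)^{1/p}\le4T\Big(\frac{I_p(f)}\Lambda\Big)^{1/p}\sum_{k\ge0}2^ke^{-2^{k-2}} .
\]
The last sum is less than $5$. \hfill$\square$

\section{Concluding remarks}\label{s6}

The logarithm in Theorems~\ref{th1} and \ref{th3} is optimal in every space with at least two points. To see this, compose the tribes function (see \cite{OD}) with a map onto two points. Then
\[
V_q\asymp1,\qquad I_q\asymp\log n,\qquad \max_j\|d_jf\|_1\asymp\frac{\log n}n,
\]
and $\log(e/a_q(f))\asymp\log n$ for $q>1$. The stronger inequality \eqref{main} fails at $q=p$ even in a normed space, as the inclusion $Q_n\subset\ell_p$ shows.

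Two questions are left open. First, Theorem~\ref{th2} shows that the endpoint requires some hypothesis beyond Enflo type, and Theorem~\ref{th3} supplies one. We do not know whether Markov type $p$ is another. Second, we do not know whether Theorems~\ref{th1} and \ref{th3} hold in Talagrand's termwise form, in which each $\|d_jf\|_q^q$ is divided by its own logarithm.

\end{document}
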